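\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}_{\lambda,\mu}}
\newcommand{\QI}{Q_{\mathrm{I}}}
\newcommand{\QII}{Q_{\mathrm{II}}}

\begin{document}

\title[A short proof of boundary estimates for Lam\'e systems]{A short proof of the boundary gradient estimate for Lam\'e systems with a partially flat hard inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hard inclusion at a small distance $\eps$ from the boundary of an elastic body concentrates stress in the gap. Li and Zhao stated a pointwise gradient bound for a gap that is flat over a ball and opens to order $m$ outside it. We give a short proof, based on one weighted test function, one energy formula and Korn's first inequality. The stated bound needs a correction, which matters only within distance $\eps^{1/m}$ of the axis of the gap: a factor $\eps+|x'|$ must be replaced by $\eps^{1/m}+|x'|$, or by $\eps|\ln\eps|+|x'|$ if the gap is symmetric. Examples in every dimension show that the uncorrected bound is false and that both corrections are optimal.
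\end{abstract}

\maketitle

\section{Introduction and main results}

Damage in a composite tends to start where a stiff fiber nearly touches another fiber or the surface of the body \cite{BASL}. One therefore wants to know how the gradient of the displacement depends on the width $\eps$ of the gap. For the scalar conductivity problem the blow-up rates are known; see for instance \cite{AKL,BLY}.

For the Lam\'e system the scalar comparison arguments are unavailable. Bao, Li and Li \cite{BLL1,BLL2}, building on \cite{LLBY}, replaced them by an iteration of local energy inequalities. This method was applied to an inclusion near the boundary in \cite{BJL}, to general narrow regions in \cite{JLX}, and to two partially flat inclusions in \cite{HJL}. It remains in use in recent work such as \cite{DX,LLLZ}. Li and Zhao \cite{LZ} treated a partially flat or $m$-convex inclusion near the boundary, and Miao and Zhao \cite{MZ} refined the $m$-convex case. The aim of this paper is a short proof of the main estimate of Li and Zhao, \cite[Theorem 1.1]{LZ}, in its correct form.

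We begin with the setting of \cite{LZ}. Write $x=(x',x_n)\in\R^n$, $n\ge2$, and let $B_t'$ be the ball of radius $t$ about $0'$ in $\R^{n-1}$. Let $D_1^*\subset D$ be bounded $C^{2,\gamma}$ domains whose boundaries meet exactly in $\overline{\Sigma'}\times\{0\}$. Fix a small constant $R\le 1/2$ and an integer $m$. Either $\Sigma'=B_r'$ with $0<r<R$ and $m>2$, or $\Sigma'=\{0'\}$, $r=0$ and $m\geq2$. Put
\[
D_1=D_1^*+(0',\eps)\Subset D,\qquad \Omega=D\setminus\overline{D_1},\qquad d(x')=\operatorname{dist}(x',\Sigma').
\]
Over $B_{2R}'$ the gap is bounded below by the part $x_n=h(x')$ of $\partial D$ and above by the part $x_n=\eps+h_1(x')$ of $\partial D_1$, where
\begin{itemize}
\item[(H1)] $h_1=h=0$ on $\Sigma'$;
\item[(H2)] $\kappa_1d^m\le h_1-h\le\kappa_2d^m$;
\item[(H3)] $|\nabla h_1|,\,|\nabla h|\le\kappa_3d^{m-1}$;
\item[(H4)] $\|h_1\|_{C^{2,\gamma}(B_{2R}')}+\|h\|_{C^{2,\gamma}(B_{2R}')}\le\kappa_4$.
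\end{itemize}
Its height $\delta=\eps+h_1-h$ is comparable to $\eps+d^m$. We set
\[
\Omega_t(z')=\{x:\ |x'-z'|<t,\ h(x')<x_n<\eps+h_1(x')\},\qquad\Omega_t=\Omega_t(0').
\]

Let $\CC A=\lambda(\operatorname{tr}A)\,\mathrm{Id}+\mu(A+A^T)$, where $\kappa_5\le\mu,\,n\lambda+2\mu\le1/\kappa_5$, and let $\LL u=\nabla\cdot(\CC\nabla u)$. The rigid displacements have a basis $\{\psi_\alpha\}_{\alpha=1}^{n(n+1)/2}$ consisting of the translations $\psi_\alpha=e_\alpha$, $\alpha\le n$, followed by the rotations $x_je_k-x_ke_j$, $j<k$. We take $\psi_{n+1}=x_1e_n-x_ne_1$. Given $\varphi\in C^2(\partial D;\R^n)$, the displacement $u$ and the constants $C^\alpha$ are determined by
\begin{equation}\label{main}
\begin{cases}
\LL u=0&\text{in }\Omega,\\
u=\sum_\alpha C^\alpha\psi_\alpha&\text{on }\overline{D_1},\\
\int_{\partial D_1}(\CC\nabla u)\nu\cdot\psi_\beta=0&\text{for all }\beta,\\
u=\varphi&\text{on }\partial D.
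\end{cases}
\end{equation}
Here $\nu$ points out of $D_1$, and the traction is taken from $\Omega$. As in \cite{LZ}, we subtract a constant so that $\varphi(0)=0$. We abbreviate
\[
\|\varphi\|=\|\varphi\|_{C^2(\partial D)},\qquad\hat\varphi(x')=\varphi(x',h(x')),\qquad\hat\psi_\alpha(x')=\psi_\alpha(x',0).
\]
Let $u_0$ solve $\LL u_0=0$ in $\Omega$, with $u_0=0$ on $\partial D_1$ and $u_0=\varphi$ on $\partial D$. Define
\[
Q_\beta=\int_{\partial D_1}(\CC\nabla u_0)\nu\cdot\psi_\beta,\qquad \QI=\max_{\beta\le n}|Q_\beta|,\qquad \QII=\max_{\beta>n}|Q_\beta|,
\]
and
\[
\rho_i=\begin{cases}\eps^{\frac{n+i-1}{m}-1},&m>n+i-1,\\ |\ln\eps|,&m=n+i-1,\\ 1,&m<n+i-1.\end{cases}
\]

The constants $C$, and those implied by $O(\cdot)$, depend only on $n,m,R,\kappa_1,\dots,\kappa_5$ and the geometry away from the gap. By the latter we mean the diameter of $D$, the $C^{2,\gamma}$ character of the two domains, and a number $\kappa_0>0$ such that
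\begin{equation}\label{sep}
\operatorname{dist}(x,\partial D)+\operatorname{dist}(x,\partial D_1)\ge\kappa_0\quad\text{in }\Omega\setminus\Omega_R.
\end{equation}
(In \cite{LZ}, $\kappa_0$ enters through the bound on the auxiliary function outside $\Omega_R$.) We always assume $\eps\le R^m$.

\begin{theorem}\label{thm:main}
Let \textup{(H1)--(H4)} hold with $\Sigma'=B_r'$, $0<r<R$, and let $u$ solve \eqref{main}. Put $\sigma=\eps^{1/m}$. If $h_1-h$ is an even function of $x'$, put instead $\sigma=\eps|\ln\eps|$. Then, for $\eps$ small in terms of $r$ and for all $x\in\Omega_R$,
\begin{equation}\label{est}
\begin{split}
|\nabla u(x)|\le C\bigg(&\frac{\QI}{\eps+d^m(x')}\,\frac{\eps}{|\Sigma'|+\eps\rho_0}+\frac{|\hat\varphi(x')|}{\eps+d^m(x')}\\
&+\frac{\QII}{\eps+d^m(x')}\,\frac{(\sigma+|x'|)\,\eps}{|\Sigma'|^{\frac{n+1}{n-1}}+\eps\rho_2}+\|\varphi\|\bigg).
\end{split}
\end{equation}
Moreover, $\|\nabla u\|_{L^\infty(\Omega\setminus\Omega_R)}\le C\|\varphi\|$.
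\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{LZ} is this statement with $\eps$ in place of $\sigma$. \emph{In that form it is false}, by Theorem \ref{thm:lower} below. Estimate \eqref{est} does give the inequality of \cite{LZ} exactly as stated in two situations:
\begin{itemize}
\item[(i)] at every point with $|x'|\ge\sigma$, for all data;
\item[(ii)] in all of $\Omega_R$, if $\QII/(\QI+\|\varphi\|)$ stays bounded as $\eps\to0$. Indeed $\sigma\to0$, so the term containing $\sigma$ is then absorbed by the first and last terms.
\end{itemize}
Also, once $\sigma\leq r$, the suprema over $\Omega_R$ of the two right-hand sides are comparable. So the resulting bound for $\|\nabla u\|_{L^\infty(\Omega)}$ is unchanged.
\end{remark}

The same argument covers $m$-convex inclusions. Let $M=\operatorname{diag}(\mu,\dots,\mu,\lambda+2\mu)$ and
\[
T_\beta=\int_{B_R'}\frac{M\hat\varphi\cdot\hat\psi_\beta}{\delta}\,dx',\qquad T_{\rm I}=\max_{\beta\le n}|T_\beta|,\qquad T_{\rm II}=\max_{\beta>n}|T_\beta|.
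\]

\begin{corollary}\label{cor}
Let \textup{(H1)--(H4)} hold with $\Sigma'=\{0'\}$, and let $h_1-h$ be even. Then $Q_\beta=T_\beta+O(\|\varphi\|)$, and for small $\eps$ and $x\in\Omega_R$,
\[
|\nabla u(x)|\le\frac{C}{\eps+|x'|^m}\bigg(\frac{T_{\rm I}+\|\varphi\|}{\rho_0}+|x'|\,\frac{T_{\rm II}+\|\varphi\|}{\rho_2}+|\hat\varphi(x')|\bigg)+C\|\varphi\|.
\]
\end{corollary}

\begin{remark}
If $|\hat\varphi|\le\eta|x'|^k$, then $T_{\rm I}\le C\eta\rho_k$ and $T_{\rm II}\le C\eta\rho_{k+1}$. If $\delta$ is even in each variable, the parity conditions (A1), (A2), (A3) of \cite{LZ} give $T_{\rm II}=0$, $T_{\rm I}=0$, and $T_{\rm I}=T_{\rm II}=0$, respectively. This recovers \cite[Proposition 1.4 and Corollary 1.6]{LZ}, with a constant $C$ in front of every term. We do not discuss the lower bounds given in \cite{LZ} for $\Sigma'=\{0'\}$.
\end{remark}

Finally, we show that neither value of $\sigma$ can be lowered.

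\begin{theorem}\label{thm:lower}
Let $n\ge2$, $m>2$, $\Sigma'=B_r'$ with $0<r<R$, and $h=0$. Consider either of the cases
\[
\textup{(a)}\ \ h_1=(2+x_1)d^m,\ \ \sigma=\eps^{1/m};\qquad\quad\textup{(b)}\ \ h_1=d^m,\ \ \sigma=\eps|\ln\eps|.
\]
Let $\zeta\in C_c^\infty(\Sigma')$ be radial, nonnegative and not identically zero. Let $\varphi=x_1\zeta(x')e_n$ on $\Sigma'\times\{0\}$ and $\varphi=0$ on the rest of $\partial D$. Then for small $\eps$,
\[
\QI\le C,\qquad\QII\le\frac C\eps,\qquad\sup_{0<x_n<\eps}|\nabla u(0',x_n)|\ge\frac{\sigma}{C\eps},
\]
where $C$ may also depend on $r$ and $\zeta$.
\end{theorem}

In these examples the right-hand side of \eqref{est} at $x'=0'$ is $O(\sigma/\eps)$, so \eqref{est} is attained. With $\eps$ in place of $\sigma$ it would be bounded, whereas $\sigma/\eps\to\infty$. The reason is that a torque on the inclusion produces a small translation as well as a rotation. This coupling is dropped in \cite[Proposition 3.6]{LZ}, where the translation is bounded by $\QI$ alone.

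We keep the splitting of $u$ and the auxiliary function of \cite{BLL1,BJL,LZ}. The rest of the proof is simplified in three ways.
\begin{enumerate}
\item The pointwise estimate in the gap comes from a single test function. There is no iteration, no distinction between $d<\eps^{1/m}$ and $d>\eps^{1/m}$, and no second derivative of the auxiliary function. The exponential weight is the classical device of Agmon \cite{Ag}, and the decay it expresses is Saint-Venant's principle; compare \cite{To}.
\item One energy formula, Lemma \ref{lem:energy}, replaces the entry-by-entry estimates of boundary tractions. It needs no pointwise information about solutions.
\item Korn's inequality bounds the whole matrix of the system for the $C^\alpha$ from below, so no perturbation lemma for its inverse is needed. (For $\Sigma'=\{0'\}$, the coupling is also retained in \cite{MZ}, by means of determinants.)
\end{enumerate}
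Besides the inequalities of Korn and Poincar\'e, we quote only local elliptic regularity at unit scale, stated in \eqref{reg}.

Section 2 contains the energy formula and the statement of the pointwise estimate. Theorem \ref{thm:main}, Corollary \ref{cor} and Theorem \ref{thm:lower} are proved in Sections 3, 4 and 5. The pointwise estimate is proved in the Appendix.

\section{Preliminary}

\subsection{Properties of the tensor $\CC$}
The bilinear form $(\CC A,B)=(\CC A):B$ is symmetric, and $(\CC A,A)\ge\kappa_5|\frac12(A+A^T)|^2$. For vectors $p,q,\xi$,
\begin{equation}\label{rankone}
\big(\CC(p\otimes\xi),q\otimes\xi\big)=\mu|\xi|^2\,p\cdot q+(\lambda+\mu)(p\cdot\xi)(q\cdot\xi).
\end{equation}
For $\xi=e_n$ this equals $Mp\cdot q$. Note that $\lambda+\mu\ge(n\lambda+2\mu)/n>0$. Put
\[
E(v,w)=\int_\Omega(\CC\nabla v,\nabla w)\,dx .
\]
Korn's first inequality states that $\int_D|\nabla\phi|^2\le\frac12\int_D|\nabla\phi+\nabla\phi^T|^2$ for $\phi\in H_0^1(D;\R^n)$. Hence
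\begin{equation}\label{korn}
\int_D|\nabla\phi|^2\le CE(\phi,\phi)\quad\text{if $\phi\in H_0^1(D;\R^n)$ is rigid in $D_1$.}
\end{equation}
This applies in particular to $\phi\in H^1_0(\Omega;\R^n)$, extended by zero.

\subsection{Solution split}
For $\alpha\ge1$, let $u_\alpha$ solve $\LL u_\alpha=0$ in $\Omega$, with $u_\alpha=\psi_\alpha$ on $\partial D_1$ and $u_\alpha=0$ on $\partial D$. Then $u=u_0+\sum_\alpha C^\alpha u_\alpha$ in $\Omega$. By Green's formula, $Q_\beta=-E(u_0,u_\beta)$, and the third line of \eqref{main} says that $E(u,u_\beta)=0$. Thus $\sum_\alpha a_{\alpha\beta}C^\alpha=Q_\beta$, where $a_{\alpha\beta}=E(u_\alpha,u_\beta)$. Separating translations from rotations, we write this system as
\begin{equation}\label{system}
\begin{pmatrix}\mathsf A&\mathsf B\\ \mathsf B^T&\mathsf D\end{pmatrix}\begin{pmatrix}X\\Y\end{pmatrix}=\begin{pmatrix}q_1\\q_2\end{pmatrix},
\end{equation}
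with $X=(C^\alpha)_{\alpha\le n}$, $Y=(C^\alpha)_{\alpha>n}$, $q_1=(Q_\beta)_{\beta\le n}$ and $q_2=(Q_\beta)_{\beta>n}$.

\subsection{A general boundary value problem}
Let $v\in H^1(\Omega;\R^n)$ solve
\begin{equation}\label{general}
\LL v=0\ \text{ in }\Omega,\qquad v=f_1\ \text{ on }\partial D_1,\qquad v=f\ \text{ on }\partial D.
\end{equation}
The size of the data and their \emph{jump} across the gap are
\[
N=\|f_1\|_{C^2(\partial D_1)}+\|f\|_{C^2(\partial D)},\qquad g(x')=f_1(x',\eps+h_1(x'))-f(x',h(x')).
\]

\begin{theorem}\label{thm:point}
We have $|\nabla v|\le C(|g|/\delta+N)$ in $\Omega_R$, and $|\nabla v|\le CN$ in $\Omega\setminus\Omega_R$.
\end{theorem}

Estimates of this form are obtained by iteration in \cite{BJL,JLX,HJL,LZ}. The Appendix gives a direct proof.

Choose a Lipschitz function $\tilde v$ with the same boundary values as $v$, such that
\[
\tilde v=f(x',h(x'))+g(x')\,\bar v\quad\text{in }\Omega_{3R/2},\qquad\text{where }\ \bar v=\frac{x_n-h(x')}{\delta(x')},
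\]
and $|\tilde v|+|\nabla\tilde v|\le CN$ in $\Omega\setminus\Omega_R$. To construct it, average Lipschitz extensions of $f_1$ and $f$ with weights proportional to $\operatorname{dist}(x,\partial D)$ and $\operatorname{dist}(x,\partial D_1)$. By \eqref{sep}, this average has the required bounds outside $\Omega_R$. Then join it to the displayed formula by a cutoff in $x'$ on $\Omega_{2R}\setminus\Omega_{3R/2}$.

Define $w\in H_0^1(\Omega;\R^n)$ and the matrix field $P$ by
\begin{equation}\label{defP}
w=v-\tilde v,\qquad\nabla\tilde v=\chi_{\Omega_R}\,\frac{g\otimes e_n}{\delta}+P.
\end{equation}
By (H3), $|\nabla_{x'}\bar v|\le Cd^{m-1}/\delta$. Therefore
\begin{equation}\label{P}
|P|\le C\Big(N+|g|\,\frac{d^{m-1}}\delta\Big)\ \text{ in }\Omega_R,\qquad|P|\le CN\ \text{ in }\Omega\setminus\Omega_R.
\end{equation}

\begin{lemma}\label{lem:energy}
For every $\phi\in H^1_0(\Omega;\R^n)$,
\begin{equation}\label{residual}
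|E(w,\phi)|\le C\int_\Omega|P||\nabla\phi|,
\end{equation}
and consequently
\begin{equation}\label{global}
\|\nabla w\|_{L^2(\Omega)}\le C\|P\|_{L^2(\Omega)}\le CN.
\end{equation}
If $v_1,v_2$ solve problems of the form \eqref{general}, with sizes $N_1,N_2$ and jumps $g_1,g_2$, then
\begin{align}
E(v_1,v_2)&=E(\tilde v_1,\tilde v_2)+O(N_1N_2)\label{energy0}\\
&=\int_{B_R'}\frac{Mg_1\cdot g_2}{\delta}\,dx'+O\bigg(N_1N_2+\int_{B_R'}|g_1||g_2|\frac{d^{m-1}}\delta\,dx'\bigg).\label{energy}
\end{align}
\end{lemma}

The bound \eqref{global} goes back to \cite{BLL1}. What we need in addition is its localized form \eqref{residual}.

\begin{proof}
{\bf Step 1.} By density, we may take $\phi\in C_c^\infty(\Omega;\R^n)$. The number $E(w,\phi)=-E(\tilde v,\phi)$ is a linear combination, with constant coefficients, of the integrals
\[
\int_\Omega\partial_j\tilde v^i\,\partial_l\phi^k=-\int_\Omega\tilde v^i\,\partial_{jl}\phi^k,
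\]
which are symmetric in $j$ and $l$. Unless $j=l=n$, we may thus assume $j<n$, and then $|\partial_j\tilde v|\le|P|$. If $j=l=n$, the set $\Omega_R$ contributes nothing to the left-hand integral: on each vertical segment $\partial_n\tilde v$ is constant, and $\phi$ vanishes at both ends. Outside $\Omega_R$ we have $|\partial_n\tilde v|\le|P|$. This proves \eqref{residual}.

Taking $\phi=w$ and using \eqref{korn} gives the first inequality of \eqref{global}. The second follows from \eqref{P}, because $\int_{\Omega_R}(d^{m-1}/\delta)^2\,dx=\int_{B_R'}d^{2m-2}/\delta\,dx'\le C$.

{\bf Step 2.} Since $E(v_i,w_j)=0$, we have $E(\tilde v_1,\tilde v_2)=E(v_1,v_2)+E(w_1,w_2)$. With \eqref{global} this gives \eqref{energy0}. Now insert \eqref{defP} into $E(\tilde v_1,\tilde v_2)$. By \eqref{rankone}, the product of the two leading terms gives the main term of \eqref{energy}. The remaining products are at most
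\[
C\int_{\Omega_R}\frac{|g_1||P_2|+|g_2||P_1|}{\delta}\,dx+C\|P_1\|_{L^2(\Omega)}\|P_2\|_{L^2(\Omega)},
\]
and \eqref{P} and \eqref{global} bound this by the stated error.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

In Subsections 3.1 and 3.2 we allow $r=0$. For $i=0,2$, put
\[
I_i=\int_{B_R'}\frac{|x'|^i}{\eps+d^m(x')}\,dx'.
\]
Restricting the integral to $\Sigma'$ gives $I_i\ge r^{n+i-1}/(C\eps)$. Using $d\le|x'|$ and polar coordinates gives $I_i\ge\rho_i/C$. Hence
\begin{equation}\label{I}
I_i\ge\frac{|\Sigma'|^{\frac{n+i-1}{n-1}}+\eps\rho_i}{C\eps},\qquad\frac1C\le I_2\le I_0.
\end{equation}

\subsection{Estimates of $a_{\alpha\beta}$}
By (H1)--(H3), $|\eps+h_1|\le C\delta$. So for $\alpha\ge1$ the jump of $u_\alpha$ is $\hat\psi_\alpha+O(\delta)$, while the jump of $u_0$ is $-\hat\varphi$. Formula \eqref{energy} becomes
\begin{align}
a_{\alpha\beta}&=\int_{B_R'}\frac{M\hat\psi_\alpha\cdot\hat\psi_\beta}\delta+O\bigg(1+\int_{B_R'}|\hat\psi_\alpha||\hat\psi_\beta|\frac{d^{m-1}}\delta\bigg),\label{a}\\
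Q_\beta&=T_\beta+O\bigg(\|\varphi\|+\int_{B_R'}|\hat\varphi|\frac{d^{m-1}}\delta\bigg).\label{Q}
\end{align}

\begin{lemma}\label{lem:matrix}
For every $\xi=(p,y)\in\R^n\times\R^{n(n-1)/2}$,
\begin{equation}\label{coercive}
I_0|p|^2+I_2|y|^2\le C\sum_{\alpha,\beta}a_{\alpha\beta}\xi_\alpha\xi_\beta .
\end{equation}
In particular, $\|\mathsf A^{-1}\|\le C/I_0$ and $\|\mathsf D^{-1}\|\le C/I_2$. Moreover,
\begin{equation}\label{b}
b:=\|\mathsf B\|\le C\bigg(1+\bigg|\int_{B_R'}\frac{x'}{\delta}\bigg|+\int_{B_R'}\frac{|x'|\,d^{m-1}}\delta\bigg).
\end{equation}
\end{lemma}

\begin{proof}
Write $\sum\xi_\alpha\psi_\alpha=p+Wx$. The matrix $W$ is skew, and its entries below the diagonal are those of $y$. Extend $U=\sum\xi_\alpha u_\alpha$ to $D_1$ by $p+Wx$, and let $g$ be its jump. By \eqref{korn} and the Cauchy--Schwarz inequality on vertical segments,
\[
CE(U,U)\ge\int_{D_1}|\nabla U|^2+\int_{\Omega_R}|\partial_nU|^2\ge2|D_1||y|^2+\int_{B_R'}\frac{|g|^2}{\delta}.
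\]
Since $g=p+W(x',0)+O(\delta|y|)$, it follows that
\[
CE(U,U)\ge\int_{B_R'}\frac{|p+W(x',0)|^2}{\eps+d^m}=I_0|p|^2+\frac{I_2}{n-1}\sum_{j<n}|We_j|^2 .
\]
The cross terms vanish because $d$ is radial. The last sum is at least $|y|^2$, which proves \eqref{coercive}.

If $\alpha\le n<\beta$, then $\hat\psi_\alpha$ is constant and $\hat\psi_\beta$ is linear. So \eqref{b} follows from \eqref{a}.
\end{proof}

\subsection{Estimates of $C^\alpha$}

\begin{prop}\label{prop:C}
We have $|X|+|Y|\le C\|\varphi\|$, and
\begin{equation}\label{XY}
|X|\le\frac C{I_0}\Big(\QI+\frac b{I_2}\QII\Big),\qquad|Y|\le\frac C{I_2}\Big(\QII+\frac b{I_0}\QI\Big).
\end{equation}
\end{prop}

\begin{proof}
Let $U=u-u_0$. Since $E(u,U)=0$, we have $E(U,U)\le E(u_0,u_0)$. Since $\varphi(0)=0$, we have $|\hat\varphi|\le C\|\varphi\||x'|$. Thus \eqref{coercive} and \eqref{energy} give
\[
I_0|X|^2+I_2|Y|^2\le CE(u_0,u_0)\le C(I_2+1)\|\varphi\|^2,
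\]
and the first claim follows from \eqref{I}.

The system \eqref{system} is linear and invertible, so for \eqref{XY} it suffices to treat the right-hand sides $(q_1,0)$ and $(0,q_2)$. For $(q_1,0)$, inequality \eqref{coercive} gives $I_0|X|^2\le Cq_1\cdot X$, and so $|X|\le C|q_1|/I_0$. The second row then gives $|Y|=|\mathsf D^{-1}\mathsf B^TX|\le Cb|q_1|/(I_0I_2)$. For $(0,q_2)$, exchange the roles of $X$ and $Y$.
\end{proof}

Now apply Theorem \ref{thm:point} to $u$ itself. By Proposition \ref{prop:C}, its data have size $N\le C\|\varphi\|$. Its jump is at most $|X|+C|Y|(|x'|+\delta)+|\hat\varphi|$. Hence $|\nabla u|\le C\|\varphi\|$ in $\Omega\setminus\Omega_R$, and
\begin{equation}\label{master}
|\nabla u(x)|\le C\,\frac{|X|+|Y||x'|+|\hat\varphi(x')|}{\eps+d^m(x')}+C\|\varphi\|\quad\text{in }\Omega_R.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
Let $r>0$ and $m>2$. On $\Sigma'$ we have $\delta=\eps$ and $d=0$, so $\Sigma'$ contributes to neither integral in \eqref{b}. Outside $\Sigma'$, use polar coordinates with $|x'|=r+t$, and note that $(r+t)^{n-1}\le C(r^{n-1}+t)$. This gives
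\[
b\le C+C\int_0^R\frac{r^{n-1}+t}{\eps+t^m}\,dt\le C\big(r^{n-1}\eps^{\frac1m-1}+\eps^{\frac2m-1}\big).
\]
If $\delta$ is even, the first integral in \eqref{b} vanishes. The second always satisfies
\begin{equation}\label{log}
\int_{B_R'}\frac{|x'|\,d^{m-1}}\delta\le C\int_0^R\frac{(r^{n-1}+t)\,t^{m-1}}{\eps+t^m}\,dt\le C\big(r^{n-1}|\ln\eps|+1\big).
\end{equation}
In both cases, for $\eps$ small in terms of $r$, we get from \eqref{I} that
\begin{equation}\label{bsigma}
b\le\frac{Cr^{n-1}\sigma}{\eps},\qquad\frac b{I_0}\le C\sigma,\qquad\frac b{I_2}\le\frac{C\sigma}{r^2}\le C.
\end{equation}
(For $\sigma=\eps^{1/m}$ it suffices that $\eps\le r^{mn}$.) By \eqref{XY},
\[
|X|+|Y||x'|\le C\,\frac{\QI}{I_0}+C\,\frac{\QII}{I_2}\,(\sigma+|x'|).
\]
Inserting this and \eqref{I} into \eqref{master} proves \eqref{est}. The bound outside $\Omega_R$ was obtained just before \eqref{master}.\qed

\section{Proof of Corollary \ref{cor}}

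Here $d=|x'|$, so $|x'|d^{m-1}/\delta\le C$. As $|\hat\varphi|\le C\|\varphi\||x'|$, formula \eqref{Q} gives $Q_\beta=T_\beta+O(\|\varphi\|)$. As $\delta$ is even, \eqref{b} gives $b\le C$. The two rows of \eqref{system} read
\[
X=\mathsf A^{-1}(q_1-\mathsf BY),\qquad Y=\mathsf D^{-1}(q_2-\mathsf B^TX).
\]
Using Lemma \ref{lem:matrix}, \eqref{I} and $|X|+|Y|\le C\|\varphi\|$, we obtain
\[
|X|\le\frac{C(T_{\rm I}+\|\varphi\|)}{\rho_0},\qquad|Y|\le\frac{C(T_{\rm II}+\|\varphi\|)}{\rho_2}.
\]
The corollary now follows from \eqref{master}.\qed

\section{Proof of Theorem \ref{thm:lower}}

Both geometries satisfy (H1)--(H4). In this section constants may depend on $r$ and $\zeta$.

{\bf Step 1.} The limit of $Y$. On the support of $\hat\varphi$ we have $d=0$ and $\delta=\eps$. So \eqref{Q} gives
\[
Q_\beta=\frac{\lambda+2\mu}{\eps}\int_{\Sigma'}x_1\zeta\,(\hat\psi_\beta\cdot e_n)\,dx'+O(1).
\]
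The integral is positive for $\beta=n+1$, and it vanishes by oddness for every other $\beta$. Hence $\QI\le C$ and $\QII\le C/\eps$.

By \eqref{a} and dominated convergence, $\eps a_{\alpha\beta}\to\int_{\Sigma'}M\hat\psi_\alpha\cdot\hat\psi_\beta$ as $\eps\to0$. Since $\Sigma'$ is a ball and $M$ is diagonal, the limit matrix is diagonal, with positive diagonal entries. Multiplying \eqref{system} by $\eps$, we conclude that
\begin{equation}\label{Ylimit}
Y\to(y_0,0,\dots,0)\quad\text{for some }y_0>0.
\end{equation}

{\bf Step 2.} We claim that for small $\eps$,
\begin{equation}\label{coupling}
\max_{\alpha\le n}|a_{\alpha,n+1}|\ge\frac{\sigma}{C\eps}.
\end{equation}

In case (a), \eqref{a} and \eqref{log} give $a_{n,n+1}=(\lambda+2\mu)\int_{B_R'}x_1/\delta+O(|\ln\eps|)$. Pairing $x'$ with $-x'$, we find
\[
-\int_{B_R'}\frac{x_1}{\delta}\,dx'=\int_{B_R'\cap\{x_1>0\}}\frac{2x_1^2\,d^m(x')}{\delta(x')\,\delta(-x')}\,dx'\ge\frac{\eps^{\frac1m-1}}C,
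\]
because the last integrand is at least $x_1^2/(C\eps)$ where $\eps^{1/m}<d<2\eps^{1/m}$.

In case (b), we have $\bar v=x_n/\delta$, $\tilde u_1=\bar ve_1$ and $\tilde u_{n+1}=x_1\bar ve_n-x_ne_1$ in $\Omega_R$. There
\[
\nabla\tilde u_1=e_1\otimes\nabla\bar v,\qquad\nabla\tilde u_{n+1}=x_1e_n\otimes\nabla\bar v+O(1),
\]
and $\int_{\Omega_R}|\nabla\bar v|\le C$. By \eqref{energy0} and \eqref{rankone},
\begin{align*}
a_{1,n+1}&=(\lambda+\mu)\int_{\Omega_R}x_1\,\partial_1\bar v\,\partial_n\bar v\,dx+O(1)
=-\frac{\lambda+\mu}2\int_{B_R'}x_1\,\partial_1\ln\delta\,dx'+O(1)\\
&=\frac{\lambda+\mu}2\int_{B_R'}\ln\delta\,dx'+O(1)=\frac{\lambda+\mu}{2}\,|\Sigma'|\ln\eps+O(1).
\end{align*}
We used that $\ln\delta$ is bounded on $\partial B_R'$, and that outside $\Sigma'$ it is dominated by the integrable function $C+m|\ln d|$. Since $\lambda+\mu>0$, \eqref{coupling} holds in this case too.

{\bf Step 3.} By \eqref{bsigma}, $b\le C\sigma/\eps$. Together with \eqref{Ylimit} and \eqref{coupling}, this gives $|\mathsf BY|\ge\sigma/(C\eps)$ for small $\eps$. Now $\mathsf AX=q_1-\mathsf BY$, where $\|\mathsf A\|\le C/\eps$ and $|q_1|\le C$. As $\sigma/\eps\to\infty$, we get $|X|\ge\sigma/C$. Finally,
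\[
\int_0^\eps\partial_nu(0',x_n)\,dx_n=u(0',\eps)-\varphi(0)=X+O(\eps),
\]
and the lower bound follows.\qed

\section{Appendix: The proof of Theorem \ref{thm:point}}

We use the following consequence of the local $W^{2,p}$ estimates of \cite{ADN} and the Sobolev embedding. Let $V\in H^1(G;\R^n)$ solve $\LL V=0$ in a bounded open set $G$. Let $\Gamma$ be a $C^2$ portion of $\partial G$, and let $y\in G$ satisfy $\operatorname{dist}(y,\partial G\setminus\Gamma)\ge c>0$. Then
\begin{equation}\label{reg}
|\nabla V(y)|\le C\big(\|V\|_{L^2(G)}+\|V\|_{C^2(\Gamma)}\big),
\end{equation}
where $C$ depends only on $n$, $\kappa_5$, $c$, and the size and $C^2$ norms of the boundary charts of $G$ along $\Gamma$.

{\bf Step 1.} Points outside the gap. By \eqref{global} and Poincar\'e's inequality in $D$, we have $\|v\|_{L^2(\Omega)}\le CN$. If $z\in\Omega\setminus\Omega_R$, then by \eqref{sep} the ball $B_{\kappa_0/2}(z)$ meets at most one of $\partial D$ and $\partial D_1$. Applying \eqref{reg} in $\Omega\cap B_{\kappa_0/2}(z)$ gives $|\nabla v(z)|\le CN$.

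{\bf Step 2.} A weighted energy bound. Fix $z\in\Omega_R$ and put
\[
\tau=\eps+d^m(z'),\qquad s=\tfrac14\tau^{1/m},\qquad S=\Omega_s(z'),\qquad K=\frac{|g(z')|}{\tau}+N.
\]
We must show that $|\nabla v(z)|\le CK$. Note that $\tau\le1$ and $s\le R/2$, so $S\subset\Omega_{3R/2}$. The function $(\eps+d^m)^{1/m}$ is $1$-Lipschitz, so $\tau/C\le\delta\le C\tau$ in $S$. In $S$ we also have $|g|\le|g(z')|+CNs$ and $d^{m-1}/\delta\le C\tau^{-1/m}$. Thus \eqref{P} gives
\begin{equation}\label{PS}
|P|\le CK\quad\text{in }S.
\end{equation}

For $0<\theta\le1$, define $\omega\in W^{1,\infty}(\Omega)$ by
\[
\omega=e^{-\theta|x'-z'|/\tau}\ \text{ in }S,\qquad\omega=e^{-\theta s/\tau}\ \text{ in }\Omega\setminus S.
\]
Let $Z=\|\nabla(\omega w)\|_{L^2(\Omega)}$ and $F=w\otimes\nabla\omega$. Poincar\'e's inequality on the vertical segments of $S$ gives
\begin{equation}\label{poincare}
\|\omega w\|_{L^2(S)}\le C\tau Z,\qquad\text{hence}\qquad\|F\|_{L^2(\Omega)}\le C\theta Z.
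\end{equation}
We have $\omega\nabla w=\nabla(\omega w)-F$ and $\nabla(\omega^2w)=\omega\big(\nabla(\omega w)+F\big)$. By the symmetry of $\CC$,
\[
E(\omega w,\omega w)=E(w,\omega^2w)+\int_\Omega(\CC F,F).
\]
Apply \eqref{korn} on the left, and \eqref{residual} with $\phi=\omega^2w$ on the right. With \eqref{poincare}, this yields
\[
Z^2\le C\|\omega P\|_{L^2(\Omega)}\,Z+C\theta^2Z^2,
\]
where $C$ does not depend on $\theta$. Fix $\theta$ so that $C\theta^2\le1/2$. Using \eqref{PS} in $S$ and \eqref{global} outside $S$, we obtain
\begin{equation}\label{Z}
Z^2\le C\|\omega P\|^2_{L^2(\Omega)}\le CK^2\tau\int_{\R^{n-1}}e^{-2\theta|y'|/\tau}\,dy'+CN^2e^{-2\theta s/\tau}\le CK^2\tau^n.
\end{equation}
The last inequality holds because $s/\tau\ge\frac14\tau^{-1/2}$.

{\bf Step 3.} Rescaling. Let $S_0=\Omega_{\tau/4}(z')\subset S$ and $v_0=f(z',h(z'))$. In $S_0$ we have $\omega\ge e^{-1}$ and $|\tilde v-v_0|\le CK\tau$. By \eqref{poincare} and \eqref{Z},
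\[
\|v-v_0\|_{L^2(S_0)}\le CK\tau^{1+n/2}.
\]
Set $V(y)=\tau^{-1}\big(v(z+\tau y)-v_0\big)$ on $G=\tau^{-1}(S_0-z)$. Then $\LL V=0$ and $\|V\|_{L^2(G)}\le CK$. The set $G$ lies over $B'_{1/4}$, between two graphs whose $C^2$ norms are at most $C$, and its height is between $1/C$ and $C$. On these graphs $|V|\le CK$, and the first and second tangential derivatives of $V$ are at most $CN$. So \eqref{reg} gives $|\nabla v(z)|=|\nabla V(0)|\le CK$.\qed

\end{document}
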